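\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Associated primes over a factorial hypersurface]{Associated primes of
local cohomology over a factorial hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Singh and Swanson proved that local cohomology can have infinitely many
associated primes over a factorial hypersurface that is F-regular or has
rational singularities. We give a short proof, valid over every field, using a
hypersurface of dimension one less than theirs. Their theorem on Frobenius
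powers follows from the same example.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fa$ be an ideal of a Noetherian ring $R$. A question of Huneke \cite{Hu}
asks if the sets $\Ass H^n_{\fa}(R)$ must be finite. Singh \cite{Si1} found a
counterexample over the integers, and Katzman \cite{Ka2} found graded and local
ones over any field $K$. Singh and Swanson \cite{SS} replaced Katzman's
reducible equation by the irreducible polynomial
$$
g=su^2x^2+tuvxy+sv^2y^2,
$$
and used the eight-dimensional hypersurface
$$
K[r,s,t,u,v,w,x,y,z]/\big(g+rw^2z^2\big)
$$
to show that finiteness fails even for unique factorization domains with mild
singularities. The purpose of this paper is to give a simpler proof of that
result, \cite[Theorem~1.1]{SS}, in the following explicit form:

\begin{theorem}\label{main}
For a field $K$, let $R$ be the standard graded hypersurface
$$
R=\frac{K[s,t,u,v,w,x,y,z]}{\big(su^2x^2+tuvxy+sv^2y^2+w^4z\big)},
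$$
with homogeneous maximal ideal $\fm$, and let $\fa=(x,y,z)R$. Then each of the
modules $H^3_{\fa}(R)$ and $H^3_{\fa}(R_{\fm})$ has infinitely many associated
primes.

The ring $R$ is a unique factorization domain. It is F-regular when $K$ has
positive characteristic, and has rational singularities when $K$ has
characteristic zero.
\end{theorem}

By contrast, the answer to Huneke's question is positive for regular local
rings containing a field, by work of Huneke and Sharp \cite{HS} and of
Lyubeznik \cite{Ly}. Recently Ma \cite{Ma} used the equation $2+g$ to give a
negative answer for ramified regular local rings, and Bhatt and Ma \cite{BM}
used torsion line bundles to find local cohomology modules with infinitely many
minimal primes. The rings of \cite{Ma} do not contain a field, and those of
\cite{BM} are not factorial.

The closest earlier argument is that of \cite{SS}; see also the survey
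\cite{Si2}. It determines the annihilators in $K[s,t]$ of certain cohomology
classes, by a multigraded comparison and a computation of colon ideals, and
factors the resulting determinants using a generating function. F-regularity is
proved for a hyperplane section by computing the Frobenius action on a socle
element, with $p=2,3$ as separate cases, and deformation theorems then give the
factorial example.

We take from \cite{SS} the polynomial $g$, the cohomology classes and their
tridiagonal relations, and the parameter $\xi+\xi^{-1}$, where $\xi$ is a root
of unity. Two things shorten the proof. First, the annihilators need not be
computed: in \S\ref{roots} a single linear functional places each of them
inside a prescribed height one prime, and this is enough. Second, with $w^4z$
as the last term of the equation, the element $w$ is prime and $R_w$ is a
localized polynomial ring. In \S\ref{ring} this gives unique factorization at
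once, and reduces F-regularity, by the method of Fedder \cite{Fe} and
Glassbrenner \cite{Gl}, to the observation that $t$ occurs only in the
squarefree term $tuvxy$. No deformation is needed, and all positive
characteristics are treated together.

In characteristic $p>0$, write $I^{[p^e]}$ for the ideal generated by the
$p^e$th powers of the elements of an ideal $I$, and $I^*$ for the tight closure
of $I$. In \S\ref{frob} we identify the primes found in \S\ref{roots}, and
recover \cite[Theorem~1.2]{SS}:

\begin{theorem}\label{frobmain}
Suppose that $K$ has characteristic $p>0$, and set $S=R_s$ and $I=\fa S$. Then
$S$ is an F-regular unique factorization domain, and infinitely many members of
$$
\bigcup_{e\in\N}\Ass S/I^{[p^e]}=\bigcup_{e\in\N}\Ass S/\big(I^{[p^e]}\big)^*
$$
are maximal in this set with respect to inclusion.
\end{theorem}

Throughout, $P=K[s,t,u,v,w,x,y,z]$ and $f=g+w^4z$, so that $R=P/fP$. We regard
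$A=K[s,t]$ as a subring of $R$, and fix an algebraic closure $\Kbar$ of $K$.

\section{Roots of unity and associated primes}\label{roots}

For a root of unity $\xi\neq\pm1$ in $\Kbar$, let $\fq_\xi$ be the kernel of
the $K[s]$-algebra homomorphism
$$
\varphi_\xi\colon A\longrightarrow\Kbar[s],\qquad
t\longmapsto-(\xi+\xi^{-1})s.
$$
The ring $A/\fq_\xi$ is a domain that is an integral extension of $K[s]$, so
$\fq_\xi$ is a height one prime not containing $s$. A nonzero element of $A$,
viewed as a polynomial in $t$, has finitely many roots in $\Kbar[s]$, and hence
lies in $\fq_\xi$ for only finitely many $\xi$. As $\Kbar$ contains infinitely
many roots of unity, there are infinitely many distinct primes $\fq_\xi$.

\begin{theorem}\label{ass}
Each $\fq_\xi$ is the contraction to $A$ of a homogeneous associated prime of
the $R$-module $H^3_{\fa}(R)$.
\end{theorem}

\begin{proof}
As in \cite{Ka2}, we work with inverse polynomials. The \v Cech complex gives
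$$
H^3_{\fa}(R)=E/fE,\qquad\text{where}\qquad
E=\frac{P_{xyz}}{P_{xy}+P_{xz}+P_{yz}}.
$$
The $A$-module $E$ is free. A basis consists of the Laurent monomials in
$u,v,w,x,y,z$ in which $u,v,w$ have nonnegative exponents and $x,y,z$ have
negative exponents. A monomial of $P_{xyz}$ in which $x$, $y$, or $z$ has a
nonnegative exponent is zero in $E$.

Let $n\ge3$ be the order of $\xi$, and consider the Laurent monomials
$$
\mu_i=\frac{u^iv^{n-i}}{x^{n-i}y^iz}\qquad\text{and}\qquad
\nu_i=\frac{\mu_i}{uvxy}\qquad\text{for}\quad0\le i\le n.
$$
Those with $0<i<n$ are basis elements, while $\mu_0$ and $\mu_n$ are zero in
$E$. Since $z$ kills the basis elements $\nu_i$, in $E$ we have
\begin{equation}\label{rel}
f\nu_i=s\mu_{i+1}+t\mu_i+s\mu_{i-1}\qquad\text{for}\quad0<i<n.
\end{equation}
If $\nu$ is a basis element other than $\nu_1,\dots,\nu_{n-1}$, then none of
$\mu_1,\dots,\mu_{n-1}$ occurs in $f\nu$. Indeed, the quotients of $\mu_i$ by
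$u^2x^2$, $uvxy$, $v^2y^2$, and $w^4z$ are $\nu_{i-1}$, $\nu_i$, $\nu_{i+1}$,
and $\mu_i/(w^4z)$; and $\nu_0$, $\nu_n$, and $\mu_i/(w^4z)$ are not basis
elements, as they have a negative exponent on $u$, $v$, and $w$ respectively.

Let $\eta$ be the image of $\mu_1$ in $E/fE$. We claim that
\begin{equation}\label{ann}
0\neq\ann_A\eta\subseteq\fq_\xi.
\end{equation}
By \eqref{rel}, the images of $\mu_1,\dots,\mu_{n-1}$ in $E/fE$ satisfy $n-1$
linear relations whose matrix, modulo $s$, is $t$ times the identity. The
determinant of this matrix is therefore a nonzero element of $A$, and it kills
$\eta$ by Cramer's rule.

For the inclusion, view $\Kbar[s]$ as an $A$-module via $\varphi_\xi$. Define an
$A$-linear map $\lambda\colon E\to\Kbar[s]$ by setting
$$
\lambda(\mu_i)=\xi^i-\xi^{-i}\qquad\text{for}\quad0<i<n,
$$
and sending all other basis elements to zero. Because $\xi^n=1$, the displayed
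formula holds for $i=0$ and $i=n$ too. Thus, for $0<i<n$,
$$
\lambda(f\nu_i)=s\Big((\xi^{i+1}-\xi^{-i-1})-(\xi+\xi^{-1})(\xi^i-\xi^{-i})
+(\xi^{i-1}-\xi^{1-i})\Big)=0.
$$
For the remaining basis elements $\nu$, we have $\lambda(f\nu)=0$ by the
observation following \eqref{rel}. Hence $\lambda$ factors through $E/fE$. It
takes $\eta$ to $\xi-\xi^{-1}\neq0$, so an element of $A$ that kills $\eta$
lies in the kernel of $\varphi_\xi$. This proves \eqref{ann}.

Let $\fp_1,\dots,\fp_k$ be the minimal primes of the homogeneous ideal
$\ann_R\eta$. They are homogeneous, and are associated to the submodule $R\eta$
of $H^3_{\fa}(R)$. Since
$$
(\fp_1\cap A)\cap\dots\cap(\fp_k\cap A)=\sqrt{\ann_A\eta}\subseteq\fq_\xi,
$$
some $\fp_j\cap A$ is contained in $\fq_\xi$. This prime is nonzero by
\eqref{ann}, and $\fq_\xi$ has height one, so $\fp_j\cap A=\fq_\xi$.
\end{proof}

\section{Unique factorization and F-regularity}\label{ring}

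Solving the equation $f=0$ for $z$ shows that
$$
R_w=K[s,t,u,v,x,y,w,w^{-1}],
$$
which is a regular unique factorization domain. Both lemmas of this section
start from this fact.

\begin{lemma}\label{ufd}
The ring $R$ is a unique factorization domain.
\end{lemma}

\begin{proof}
The polynomial $g$ has degree one in $t$, with relatively prime coefficients
$uvxy$ and $s(u^2x^2+v^2y^2)$, so it is irreducible. Likewise $f$ has degree
one in $z$, with relatively prime coefficients $w^4$ and $g$. Hence $R$ and
$R/wR=K[s,t,u,v,x,y,z]/(g)$ are domains, and $w$ is a prime element of $R$. By
Nagata's criterion \cite[Theorem~20.2]{Mat}, a Noetherian domain is factorial
if it becomes so after inverting a prime element.
\end{proof}

For an ideal $I$ of a Noetherian domain $T$ of characteristic $p>0$, the
\emph{tight closure} $I^*$ consists of those $a\in T$ for which there is a
nonzero $c\in T$ with $ca^{p^e}\in I^{[p^e]}$ for all $e\gg0$. One calls $T$
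\emph{F-regular} if each ideal of each localization of $T$ equals its tight
closure \cite{HH2}. We use two standard results:

\begin{enumerate}
\item[(a)] (Hochster and Huneke \cite[Theorems~3.1 and~3.3]{HH1}.) Let $T$ be a
domain, finitely generated over a perfect field of characteristic $p>0$, and
let $c\neq0$ be an element with $T_c$ regular. Suppose that there is an
additive map $\psi\colon T\to T$ with $\psi(c)=1$ and $\psi(a^pb)=a\psi(b)$ for
all $a,b\in T$. Then $T$ is strongly F-regular, and in particular F-regular.

\item[(b)] (Smith \cite[Theorem~4.3]{Sm}.) Algebras of F-rational type have
rational singularities. In particular, if $T$ is a finitely generated flat
$\Z$-algebra and $T/pT$ is an F-regular domain for each prime $p$, then
$T\otimes_{\Z}K$ has rational singularities for each field $K$ of
characteristic zero.
\end{enumerate}

\begin{lemma}\label{freg}
The ring $R$ is F-regular in positive characteristic, and has rational
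singularities in characteristic zero.
\end{lemma}

\begin{proof}
Suppose first that $K$ is perfect of characteristic $p>0$, and let
$\pi=stuvwxyz$. The monomials with all exponents less than $p$ form a basis of
$P$ over its subring of $p$th powers. For $h\in P$, let $\Phi(h)$ be the $p$th
root of the coefficient of $\pi^{p-1}$ when $h$ is written in this basis. The
map $\Phi$ is additive and satisfies $\Phi(a^pb)=a\Phi(b)$, so the same is true
of
$$
\psi(h)=\Phi\big(s^{p-1}w^{p-2}z^{p-1}f^{p-1}h\big).
$$
Since $\psi(fP)\subseteq\Phi(f^pP)\subseteq fP$, the map $\psi$ passes to $R$.
The only term of $f$ that involves $t$ is $tuvxy$, and so
$$
(swzf)^{p-1}=\pi^{p-1}+(\text{terms of degree less than $p-1$ in $t$}).
$$
It follows that $\psi(w)=\Phi\big((swzf)^{p-1}\big)=1$. As $R_w$ is regular,
$R$ is F-regular by~(a).

For any $K$ of characteristic $p$, the F-regular domain $R\otimes_K\Kbar$ is
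faithfully flat over $R$. Let $T$ be a localization of $R$, and let
$T'=T\otimes_K\Kbar$. Each ideal $I$ of $T$ then satisfies
$I^*\subseteq(IT')^*\cap T=IT'\cap T=I$, so $R$ is F-regular.

In characteristic zero, apply (b) to $\Z[s,t,u,v,w,x,y,z]/(f)$. This ring is
flat over $\Z$ because $f$ is primitive, and we have just seen that its
reduction modulo each prime is an F-regular domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are infinitely many primes $\fq_\xi$, so Theorem~\ref{ass} gives
infinitely many homogeneous associated primes of $H^3_{\fa}(R)$. These are
contained in $\fm$, and hence extend to distinct associated primes of
$H^3_{\fa}(R)_{\fm}=H^3_{\fa}(R_{\fm})$. The other assertions are
Lemmas~\ref{ufd} and~\ref{freg}.
\end{proof}

\section{An application to Frobenius powers}\label{frob}

Finiteness questions for the associated primes of $I^{[p^e]}$ and of
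$(I^{[p^e]})^*$ were raised in attempts to prove that tight closure commutes
with localization; see \cite[\S6]{SS} for an account. Katzman \cite{Ka1} gave a
negative answer for the first family of ideals, and Singh and Swanson for the
second. To derive the latter from Theorem~\ref{ass}, we identify the primes
that it produces.

\begin{lemma}\label{explicit}
For each root of unity $\xi\neq\pm1$ in $\Kbar$, the ideal
$$
\fp_\xi=\fq_\xi R+(u,v,w,x,y,z)R
$$
is an associated prime of $H^3_{\fa}(R)$.
\end{lemma}

\begin{proof}
Let $\fp$ be an associated prime with $\fp\cap A=\fq_\xi$; in particular
$s\notin\fp$. Since $H^3_{\fa}(R_{\fp})\neq0$, the prime $\fp$ contains
$x,y,z$, and $\fa R_{\fp}$ is not generated up to radical by two elements. On
the other hand, the equation $f=0$ gives
$$
su^2x^2\in(y,z)R,\qquad sv^2y^2\in(x,z)R,\qquad w^4z\in(x,y)R.
$$
Thus none of $u,v,w$ is a unit in $R_{\fp}$. As $R/(u,v,w,x,y,z)R=A$, we
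conclude that $\fp=\fp_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frobmain}]
Being a localization of $R$, the ring $S$ is an F-regular unique factorization
domain. In particular, the two unions in the statement agree. They consist of
the primes $\fp S$, where $s\notin\fp$ and $\fp\in\Ass R/\fa^{[p^e]}$ for some
$e$. Note that all such $\fp$ are homogeneous.

We check, as in \cite[Proposition~2.1]{SS}, that each $\fp_\xi$ is among them.
By Lemma~\ref{explicit}, it is the annihilator of an element of
$H^3_{\fa}(R)=\varinjlim_eR/\fa^{[p^e]}$. Since $\fp_\xi$ is finitely
generated, it kills a representative of that element in $R/\fa^{[p^e]}$ for
some large $e$, and it is then exactly the annihilator of this representative.

Finally, $R/\fp_\xi=A/\fq_\xi$ has dimension one. The only homogeneous prime
strictly containing $\fp_\xi$ is therefore $\fm$, which contains $s$. Hence each
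of the infinitely many primes $\fp_\xi S$ is maximal in the union.
\end{proof}

\end{document}
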